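\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\Sl}{\mathrm{Sl}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ty}[1]{\textup{\textsf{#1}}}
\newcommand{\tP}{\widetilde{\Pi}}
\newcommand{\oP}{\overline{\Pi}}
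\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\title{Split Bessel modules and regular spinor $L$-factors of $\GSp(4)$\\ via the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
R\"osner and Weissauer determined the split Bessel modules of the irreducible smooth representations of $\GSp(4,k)$ over a non-archimedean local field $k$, and the regular part of the associated spinor $L$-factors. We give a short proof of both results, including the subregular poles. It lets the Bessel character vary and uses a symmetry that comes from the Fourier transform on $k^2$.
\end{abstract}

\section{Introduction}

Let $\Pi$ be an irreducible smooth representation of $G=\GSp(4,k)$, where $k$ is a non-archimedean local field of characteristic $\neq2$. Given a Bessel model $(\Lambda,\psi)$ of $\Pi$ and a character $\mu$ of $k^\times$, the zeta integrals of Piatetski-Shapiro \cite{PS} define a local factor
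\[
L^{\PS}(s,\Pi,\mu,\Lambda)=L^{\PS}_{\reg}(s,\Pi,\mu,\Lambda)\,L^{\PS}_{\mathrm{ex}}(s,\Pi,\mu,\Lambda)\ .
\]
Its regular part comes from the Schwartz functions that vanish at the origin.

Piatetski-Shapiro and Soudry \cite{PSS} expected that the choice of the model plays no role. For anisotropic models, the regular factors were computed by Dani\c{s}man \cite{D} and by Schmidt and Tran \cite{SchT}. Roberts and Schmidt \cite{RS16} classified the split models, and the split case of the problem was solved by R\"osner and Weissauer. In \cite{RW} they determine the Bessel module $\tP$, which governs the asymptotics of the Bessel functions. In \cite{RW2} they find the remaining regular poles, called subregular. The exceptional factor is due to Weissauer \cite{W} and is not considered here. The proofs in \cite{RW,RW2} use filtrations of Siegel induced representations, explicit Mellin functors and central specializations. We know of no other proof.

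We reprove the description of $\tP$ in theorem~\ref{thm:Bessel} and the formula for the regular factor in theorem~\ref{thm:L}, for all $\Pi$ and all split Bessel models. The input is general representation theory and the list of constituents of the Jacquet modules in \cite{RS07}. No result of \cite{RW,RW2,W} is used. Two misprints in the tables of \cite{RW} are pointed out in remark~\ref{rmk:misprints}.

All Bessel modules of $\Pi$ are specializations of one module $\cM$ over a torus of rank two. The problem is to find the characters $(\theta,\rho)$ where the fiber of $\cM$ has dimension greater than one. Such a jump is easy to exclude if $\theta$ does not occur in the Siegel-Jacquet module. Now $\cM$ is built from Schwartz functions on $k^2\setminus\{0\}$. Using all Schwartz functions on $k^2$ gives a second module $\cN$, on which the Fourier transform exchanges $\theta$ and $\rho$. This moves almost every point into the easy range. For generic $\Pi$, the cokernel of $\cM\to\cN$ measures both the poles missing from the asymptotics and the subregular poles, so the two effects cancel.

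Several ingredients are due to others. The language of section~\ref{s:TS} and the argument for lemma~\ref{lem:VI} come from \cite{RW}. The use of the mirabolic group for split Bessel models follows \cite{RS07,RS16}. The link between subregular poles and $\Gl(2)$-equivariant functionals, and the extension argument in lemma~\ref{lem:c}, are found in \cite{RW2,W}. That the Fourier transform on $k^2$ intertwines principal series is classical \cite{J}. Its symmetry is present in the two-variable zeta integrals of \cite{LPSZ,L}, where the theorem of R\"osner and Weissauer is an input. A module of coinvariants similar to $\cN$ is studied in the unramified case in \cite{G}. What is new here is to derive the theorem from this symmetry.

\section{Preliminaries}

Let $\mathfrak o\subseteq k$ be the ring of integers, $\varpi$ a prime element, $\nu=|\cdot|$ the absolute value with $|\varpi|=q^{-1}$, and $\psi$ a non-trivial character of $k$. We realize $G$ as the similitude group of $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, with center $Z$ and similitude character $\lambda_G$. Representations and characters are smooth. Coinvariants are written as subscripts and eigenspaces as superscripts. Jacquet modules and compact induction $\ind$ are unnormalized.

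Fix an irreducible $\Pi$ with central character $\omega$. Let $m\in\{0,1\}$ be the dimension of its space of Whittaker functionals \cite{Ro}, so $m=1$ means that $\Pi$ is generic. Our notation is close to that of \cite{RW}:
\begin{enumerate}
\item $P=MN$ is the Siegel parabolic. The elements of $N$ have upper right block $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. The three coordinate axes are $S_A=\{s_a\}$, $S=\{s_b\}$ and $S_C=\{s_c\}$. We put $\widetilde N=S_AS_C$ and regard $\psi(b)$ as a character of $N$.
\item $M'\cong\Sl(2)$ is the derived group of $M$, with upper unipotent subgroup $U$. The Klingen parabolic $Q$ has unipotent radical $N_Q=S_ASU$.
\item $H\subseteq G$ consists of the pairs $(h_1,h_2)$ of invertible $2\times2$ matrices with equal determinant, placed in the coordinates $1,3$ and $2,4$.
\item $\Gl(2)$ is embedded in $H$ by $g\mapsto(\diag(\det g,1),g)$. Its upper unipotent subgroup is $S_C$, and $Z\times\Gl(2)$ is a Levi subgroup of $Q$.
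\item $x_\lambda=\diag(\lambda,\lambda,1,1)$ and $y_\lambda=\diag(\lambda,1,1,\lambda)$ are the images of $\diag(\lambda,1)$ and $\diag(1,\lambda)$. They form tori $T$ and $T'$. The torus $T$ is central in $M$, and $T'$ centralizes $TS$.
\item $J_P=\Pi_N$ and $J_Q=\Pi_{N_Q}$ are the Jacquet modules. They have finite length over $M$ and $\Gl(2)$, respectively. Further $\oP=\Pi_{S_A}$ and $\cM=\Pi_{\widetilde N}=\oP_{S_C}$.
\item For a character $\rho$ of $k^\times$ put $\rho^*=\omega/\rho$. Let $\Lambda$ be the character of $ZT'$ that is $\omega$ on $Z$ and $\rho$ on $T'$. The \emph{Bessel module} is the $TS$-module $\tP=\cM_{T',\rho}$. If $b(\rho):=\dim\tP_{S,\psi}$ is non-zero, then $\rho$ \emph{defines a split Bessel model}.
\item $T$ acts on each constituent of $J_P$ by a character $\nu^{3/2}\chi$. These $\chi$ form a multiset $\Delta$, and those from the infinite-dimensional constituents form $\Delta_0$. Put $\Delta_+=\nu^{1/2}\Delta_0$. Put $\widetilde\Delta=\Delta$, except that for types \ty{VIa} and \ty{VId} one of the three equal elements is removed. See table~\ref{tab:Delta}.
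\item $\Delta_K$ is the set of $\rho$ for which $\nu\rho\circ\det$ is a quotient of $J_Q$. See lemma~\ref{lem:Klingen}.
\end{enumerate}
The permutation matrix $\mathbf s_1$ of $(12)(34)$ centralizes $TS$, normalizes $\widetilde N$, exchanges the two factors of $H$, and conjugates $y_\lambda$ to $\lambda y_\lambda^{-1}$. Hence
\begin{equation}\label{eq:s1}
\text{$\rho$ and $\rho^*$ have isomorphic Bessel modules.}
\end{equation}

\subsection{Functors}

\emph{Localization.} The pair $p=(\theta,\rho)$ stands for the character of $TT'$ given by
\[
x_\lambda\mapsto\nu\theta(\lambda)\ ,\qquad y_\lambda\mapsto\rho(\lambda)\ .
\]
For a $TT'$-module $V$, take the $p$-eigenspace of $\mathfrak o^\times\times\mathfrak o^\times$. Localize it at the maximal ideal of $\C[x_\varpi^{\pm1},y_\varpi^{\pm1}]$ generated by
\[
\tau=x_\varpi-p(x_\varpi)\ ,\qquad \tau'=y_\varpi-p(y_\varpi)\ .
\]
The result $V_p$ is a module over a two-dimensional regular local ring $R_p$, and $V\mapsto V_p$ is exact. The \emph{fiber} $V(p)=V_p/(\tau,\tau')V_p$ is the space of $p$-coinvariants of $V$. If $V_p$ is finitely generated and $\dim V(p)\le1$, then $V_p$ is cyclic by Nakayama's lemma.

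Modules over $k^\times$ are localized in the same way, over discrete valuation rings. Every localization of $\bS=C_c^\infty(k^\times)$ is free of rank one.

\emph{Induction.} We use two facts from \cite[2.29, 5.12]{BZ}. First, for a closed unimodular subgroup $\Gamma'$ of a unimodular group $\Gamma$, integration gives an isomorphism $(\ind_{\Gamma'}^\Gamma V)_\Gamma\cong V_{\Gamma'}$. Second, let $V$ be a module over the affine group $\Gl(n)\ltimes k^n$, and let $\psi_n$ be $\psi$ applied to the last coordinate of $k^n$. Then $v\mapsto(g\mapsto[gv])$ identifies the kernel of $V\to V_{k^n}$ with the module compactly induced from $V_{k^n,\psi_n}$ on the stabilizer of $\psi_n$. For $n=1$ this is a functorial exact sequence
\begin{equation}\label{eq:BZ}
0\to\bS\otimes V_{k,\psi}\to V\to V_k\to0\ .
\end{equation}
Applied to the action of $TS$ on $\cM$, it gives an exact sequence of $TT'$-modules
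\begin{equation}\label{eq:M}
0\to\cM^0\to\cM\to J_P\to0\ ,\qquad\cM^0=\bS\otimes\Pi_{N,\psi}\ ,
\end{equation}
where $T$ acts on the first factor of $\cM^0$ and $T'$ on the second.

\section{$TS$-modules and zeta integrals}\label{s:TS}

\subsection{Modules of degree one}

Let $C_b^\infty(k^\times)$ be the space of functions on $k^\times$ that vanish for large $|\lambda|$ and are invariant under an open subgroup. Here $T$ acts by translation and $s_b$ by multiplication with $\psi(b\lambda)$.

A finite-dimensional $T$-module $Y$ is \emph{cyclic} if it has at most one Jordan block for each character $\chi$. Let $a_\chi$ be the size of this block. Then $\bE[Y]\subseteq C_b^\infty(k^\times)$ denotes the span of $\bS$ and the functions $\chi(\lambda)\,\mathrm{val}(\lambda)^j\,1_{\mathfrak o}(\lambda)$ with $j<a_\chi$. We have $\bE[Y]/\bS\cong Y$, and we put $L(s,Y)=\prod_\chi L(s,\chi)^{a_\chi}$ with Tate's factors. For a surjection $X\to Y$ of finite-dimensional $T$-modules, $\bE[X\to Y]$ is the fiber product $X\times_Y\bE[Y]$.

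\begin{lem}\label{lem:degone}
Let $V$ be a $TS$-module with $\dim V_{S,\psi}=1$ and $X=V_S$ of finite dimension. Then $\kappa=V^S$ is the space of $T$-finite vectors in $V$, and it embeds into $X$. The quotient $Y=X/\kappa$ is cyclic, and
\[
V/\kappa\cong\bE[Y]\ ,\qquad V\cong\bE[X\to Y]\ ,\qquad\dim V_{T,\chi}=1+\dim\kappa^{\chi}\ .
\]
The integrals $\int f(\lambda)|\lambda|^sd^\times\lambda$ for $f\in\bE[Y]$ span the fractional ideal $L(s,Y)\,\C[q^{\pm s}]$.
\end{lem}

\begin{proof}
Choose a non-zero functional $\ell$ on $V_{S,\psi}$ and map $v\in V$ to the function $\ell(x_\lambda v)$ in $C_b^\infty(k^\times)$. By \eqref{eq:BZ} this sends $\ker(V\to X)$ isomorphically onto $\bS$. So the kernel of the map embeds into $X$, and its vectors are $S$-invariant and $T$-finite. No non-zero element of $C_b^\infty(k^\times)$ has either property, so the kernel is $\kappa$.

The image modulo $\bS$ is a finite-dimensional space of germs at $0$. The generalized $\chi$-eigenspace of all germs is a single infinite Jordan block with basis $\chi\cdot\mathrm{val}^j$. Hence the image is $\bE[Y]$, and $V\to X\times_Y\bE[Y]$ is an isomorphism.

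The localization of $V$ at $\chi$ is finitely generated of rank one, and its torsion is the generalized $\chi$-eigenspace of $\kappa$. This gives the dimension formula. Finally, the integrals over $\bS$ give all of $\C[q^{\pm s}]$. The integral of $\chi\,\mathrm{val}^j1_{\mathfrak o}$ vanishes for ramified $\chi$, and otherwise has exactly the poles of $L(s,\chi)^{j+1}$.
\end{proof}

The module $V$ is called \emph{perfect} if $\kappa=0$. We will see in corollary~\ref{cor:b} and lemma~\ref{lem:GL2} that the lemma applies to $V=\nu^{-3/2}\otimes\tP$ whenever $\rho$ defines a split Bessel model. From now on $X$, $Y$ and $\kappa$ refer to this $V$.

\subsection{Regular poles}

Let $\ell\neq0$ be a functional on $\tP_{S,\psi}$ and put $W_v(g)=\ell(gv)$. For $\Phi\in C_c^\infty(k^4)$ and large $\mathrm{Re}(s)$, Piatetski-Shapiro's integral is
\[
Z^{\PS}(s,v,\Phi,\mu)=\int_{\widetilde N\backslash H}W_v(h)\,\Phi((0,0,1,1)h)\,\mu(\lambda_G(h))\,|\lambda_G(h)|^{s+1/2}\,dh\ .
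\]
The \emph{regular factor} is the $L$-factor that generates the fractional ideal spanned by these integrals with $\Phi(0)=0$.

\begin{thm}\label{thm:L}
For every irreducible $\Pi$, every split Bessel model of $\Pi$ and every $\mu$,
\[
L^{\PS}_{\reg}(s,\Pi,\mu,\Lambda)=\prod_{\chi\in\widetilde\Delta}L(s,\mu\chi)\ \prod_{\rho'\in\Delta_K}L(s,\nu^{1/2}\mu\rho')\ .
\]
In particular the regular factor does not depend on $\Lambda$. Its values are listed in table~\ref{tab:L}.
\end{thm}

The proof is completed in section~\ref{s:end}. After twisting $\Pi$ and $\Lambda$ we may assume $\mu=1$. We begin by removing one of the two planes from the integral.

Put $\cD=C_c^\infty(k^2)$ and $\cD_0=C_c^\infty(k^2\setminus\{0\})$, with the action $(g\Phi)(z)=\Phi(zg)$ of $\Gl(2)$. For $z\ne0$ let $h_z\in\Sl(2)$ be a matrix with bottom row $z$. It is unique up to $S_C$ on the left. For $\Phi\in\cD$ define
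\[
Z_{\reg}(s,v)=\int_{k^\times}W_v(x_\lambda)|\lambda|^{s-3/2}\,d^\times\lambda\ ,\qquad
\zeta(s,v,\Phi)=\int_{k^2}\Phi(z)\,Z_{\reg}(s,h_zv)\,dz\ .
\]
The functional $Z_{\reg}$ factors over $\cM$. It transforms by $|\lambda|^{3/2-s}$ under $x_\lambda$ and by $\rho(\lambda)$ under $y_\lambda$. Since $h_{\lambda z}\in S_Cx_\lambda^{-1}y_\lambda h_z$, a neighborhood of $z=0$ contributes a geometric series to $\zeta$. So $\zeta$ converges for large $\mathrm{Re}(s)$ and is rational in $q^{-s}$.

Let $\cI(\rho)$ be the span of all $\zeta(s,v,\Phi)$, and $\cI_0$ the span of those with $\Phi\in\cD_0$. Then $\cI_0$ is also the span of the $Z_{\reg}(s,v)$. By lemma~\ref{lem:degone},
\begin{equation}\label{eq:I0}
\cI_0=L(s,Y)\,\C[q^{\pm s}]\ ,
\end{equation}
and by \eqref{eq:s1} this ideal is the same for $\rho$ and $\rho^*$.

\begin{lem}\label{lem:reduction}
The integrals $Z^{\PS}(s,v,\Phi,1)$ with $\Phi(0)=0$ span $\cI(\rho)+\cI(\rho^*)$.
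\end{lem}

\begin{proof}
Write $C_c^\infty(k^4)=\cD\otimes\cD$ according to the two factors of $H$. We have $H=T\cdot(\Sl(2)\times\Sl(2))$, and $x_\lambda$ acts on $\widetilde N$ with modulus $|\lambda|^2$. Hence, up to a constant,
\[
Z^{\PS}(s,v,\Phi_1\otimes\Phi_2,1)=\int_{k^2}\Phi_1(z)\,\zeta(s,(h_z,1)v,\Phi_2)\,dz\ .
\]
The second factor of the integrand is locally constant on $k^2\setminus\{0\}$. So $\cD_0\otimes\cD$ contributes exactly $\cI(\rho)$. Conjugation by $\mathbf s_1$ shows that $\cD\otimes\cD_0$ contributes $\cI(\rho^*)$. The sum of these two spaces is defined by $\Phi(0)=0$.
\end{proof}

\noindent\textbf{Strategy of proof.} Put
\[
d(\theta,\rho)=\dim\cM(\theta,\rho)\ ,\qquad e(\theta,\rho)=\dim J_P(\theta,\rho)\ .
\]
From \eqref{eq:s1} and \eqref{eq:M} we get
\begin{equation}\label{eq:bound}
d(\theta,\rho)=d(\theta,\rho^*)\ ,\qquad e(\theta,\rho)\le d(\theta,\rho)\le b(\rho)+e(\theta,\rho)\ .
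\end{equation}
Here $e(\theta,\rho)=0$ unless $\theta\in\nu^{1/2}\Delta$. If $\rho$ defines a split Bessel model, lemma~\ref{lem:degone} gives
\begin{equation}\label{eq:kappa}
d(\theta,\rho)=1+\dim\kappa^{\nu^{-1/2}\theta}\ .
\end{equation}
So we have to find the points with $d>1$. Section~\ref{s:affine} supplies a second symmetry of $d$, and section~\ref{s:Siegel} bounds $e$.

\section{Representations of the affine group}\label{s:affine}

\subsection{The module $\oP$}

Let $\oP{}^0$ be the kernel of $\oP\to J_Q$. Put $\cA=\nu^{-1}\otimes(J_P)_{U,\psi}$, viewed as a $k^\times$-module through $T$. By uniqueness of Whittaker models for $\Gl(2)$, it is finite-dimensional with constituents $\Delta_+$.

\begin{lem}\label{lem:P3}
There is an exact sequence $0\to\bS^m\to\Pi_{N,\psi}\to\cA\to0$ of modules over $T'\cong k^\times$. Further, $(\oP{}^0)_{\Sl(2)}\cong\cA$ as modules over $\Gl(2)/\Sl(2)\cong k^\times$.
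\end{lem}

\begin{proof}
Identify $N_Q/S_A$ with the standard representation $k^2$ of $\Gl(2)$, so that $S$ is the first axis and $U$ the second. Then $\oP$ is a module over $\Gl(2)\ltimes k^2$. Let $\alpha=\oP_{k^2,\psi_2}$. The stabilizer of $\psi_2$ in $\Gl(2)$ is $TS_C$, so
\[
\oP{}^0=\ind_{TS_C}^{\Gl(2)}\alpha\ ,\qquad(s_bf)(g)=\psi(b\,g_{21})f(g)\ .
\]
Sequence \eqref{eq:BZ} for $TS_C$ reads $0\to\bS^m\to\alpha\to(J_P)_{U,\psi}\to0$.

As $S$ acts trivially on $J_Q$, we have $\oP_{S,\psi}=(\oP{}^0)_{S,\psi}$. This space is obtained by restricting functions to the set $\{g_{21}=1\}=TS_C\mathbf wS_C$, where $\mathbf w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. It is therefore $C_c^\infty(S_C,\alpha)$, with $S_C$ acting by translation. So $f\mapsto\int f(\mathbf ws_c)\,dc$ induces an isomorphism $\Pi_{N,\psi}\cong\alpha$. Since $\mathbf ws_cy_\lambda=x_\lambda\mathbf ws_{\lambda c}$, it carries $y_\lambda$ to $|\lambda|^{-1}x_\lambda$. This proves the first claim.

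Over $\Sl(2)$ we have $\oP{}^0=\ind_{S_C}^{\Sl(2)}\alpha$. So $f\mapsto\int f(h_z)\,dz$ identifies its coinvariants with $\alpha_{S_C}=(J_P)_{U,\psi}$. For $g\in\Gl(2)$ of determinant $\lambda$,
\begin{equation}\label{eq:hz}
h_zg\in S_C\,x_\lambda\,h_{zg}\ ,\qquad d(zg)=|\lambda|\,dz\ .
\end{equation}
Hence $g$ acts on the coinvariants by $|\lambda|^{-1}x_\lambda$.
\end{proof}

We recover the classification of split Bessel models in \cite{RS16}.

\begin{cor}\label{cor:b}
If $\Pi$ is generic or $\rho\in\Delta_+$, then $b(\rho)=1$. Otherwise $b(\rho)=0$. For non-generic $\Pi$, the torus $T'$ acts semisimply on $\Pi_{N,\psi}$.
\end{cor}

\begin{proof}
For $\rho\notin\Delta_+$ the lemma gives $b(\rho)=m$. If $\Pi$ is generic, one of $\rho,\rho^*$ lies outside $\Delta_+$ by lemma~\ref{lem:comb}(1), and \eqref{eq:s1} applies. If $\Pi$ is non-generic, then $\Pi_{N,\psi}\cong\cA$ has no repeated constituent by lemma~\ref{lem:comb}(2).
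\end{proof}

\subsection{The Fourier transform}

Define
\[
\cN=(\oP\otimes\cD)_{\Sl(2)}\ ,\qquad\cC=\oP_{\Sl(2)}\ .
\]
We let $TT'$ act on $\cN$, and likewise on $(\oP\otimes\cD_0)_{\Sl(2)}$, by the commuting operators
\begin{align*}
x_\lambda(v\otimes\Phi)&=|\lambda|\;gv\otimes g\Phi\qquad\text{for any $g$ with $\det g=\lambda$}\ ,\\
x_\lambda y_\lambda^{-1}(v\otimes\Phi)&=|\lambda|^2\;v\otimes\Phi(\lambda\,\cdot)\ .
\end{align*}
Since $\cD_0=\ind_{S_C}^{\Sl(2)}\C$, the map $v\otimes\Phi\mapsto\int\Phi(z)\,h_zv\,dz$ is an isomorphism from $(\oP\otimes\cD_0)_{\Sl(2)}$ to $\cM$. It is $TT'$-linear by \eqref{eq:hz} and the relation $h_{z/\lambda}\in S_Cx_\lambda y_\lambda^{-1}h_z$. Evaluation of $\Phi$ at $0$ thus gives an exact sequence of $TT'$-modules
\begin{equation}\label{eq:MNC}
\cM\xrightarrow{\ \iota\ }\cN\to\cC\to0\ ,
\end{equation}
where $x_\lambda$ acts on $\cC$ by $|\lambda|g$ and $x_\lambda y_\lambda^{-1}$ by $|\lambda|^2$. We call $p=(\theta,\rho)$ \emph{critical} if $\theta=\nu\rho$, and we put
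\[
c(\rho)=\dim\cC(\nu\rho,\rho)=\dim\Hom_{\Gl(2)}(\oP,\nu\rho\circ\det)\ .
\]

\begin{prop}\label{prop:Fourier}
\begin{enumerate}
\item The kernel and the cokernel of $\iota$ are annihilated by every $\delta_\lambda=x_\lambda y_\lambda^{-1}-|\lambda|^2$. In particular $\cM_p\cong\cN_p$ and $\cC_p=0$ if $p$ is not critical.
\item $\dim\cN(\theta,\rho)=\dim\cN(\rho,\theta)$ for all $\theta$ and $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
The $\Gl(2)$-linear operator $\Phi\mapsto|\lambda|^2(\Phi(\lambda\,\cdot)-\Phi)$ maps $\cD$ to $\cD_0$. It induces a map $\cN\to\cM$ whose composite with $\iota$, in either order, is $\delta_\lambda$. If $p$ is not critical, some $\delta_\lambda$ is invertible at $p$. This proves (1).

The Fourier transform $\widehat\Phi(z)=\int\Phi(z')\,\psi(z_1z_2'-z_2z_1')\,dz'$ satisfies
\[
\widehat{g\Phi}=|\lambda|^{-1}(g\widehat\Phi)(\lambda^{-1}\,\cdot)\qquad\text{for }\lambda=\det g\ .
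\]
So it commutes with $\Sl(2)$ and induces a bijection $F$ of $\cN$. The same formula gives $Fx_\lambda=|\lambda|\,y_\lambda F$ and, for scalar $g$, $Fx_\lambda y_\lambda^{-1}=|\lambda|^2x_\lambda^{-1}y_\lambda F$. Hence $Fy_\lambda=|\lambda|^{-1}x_\lambda F$, and $F$ identifies the fibers at $(\theta,\rho)$ and $(\rho,\theta)$.
\end{proof}

\begin{lem}\label{lem:c}
The space $\cC$ is finite-dimensional. If $c(\rho)\ne0$, then $\nu\rho\in\Delta_+$ or $\rho\in\Delta_K$. Conversely, $c(\rho)\neq0$ if $\rho\in\Delta_K$, and also if $\nu\rho\in\Delta_+$ and $\Pi$ has type \ty{I}, \ty{IIa}, \ty{Va}, \ty{X} or \ty{XIa}.
\end{lem}

\begin{proof}
Lemma~\ref{lem:P3} gives an exact sequence $\cA\to\oP_{\Sl(2)}\to(J_Q)_{\Sl(2)}\to0$ of $\Gl(2)$-modules. This implies everything except the last claim.

If $\nu\rho\in\Delta_+$, there is a surjection $\oP{}^0\to\nu\rho\circ\det$. Dividing $\oP$ by its kernel gives an extension of $J_Q$ by $\nu\rho\circ\det$. For the listed types, all constituents of $J_Q$ are irreducible principal series (lemma~\ref{lem:Klingen}). Their cuspidal supports differ from that of a character. A module of finite length decomposes according to cuspidal support \cite[VI.10]{Re}, so the extension splits.
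\end{proof}

\section{The Siegel-Jacquet module}\label{s:Siegel}

\begin{lem}\label{lem:GL2}
Let $V$ be an $M$-module of finite length on which $Z$ acts by $\omega$. Its localization at a character $\rho$ of $T'$ is finitely generated, and
\[
\dim V_{T',\rho}=\#\{\text{infinite-dimensional constituents of }V\}+\dim V^{T',\rho}\ .
\]
Every $T'$-eigenvector in $V$ is fixed by $M'$.
\end{lem}

\begin{proof}
Apply \eqref{eq:BZ} to the affine group $T'U$. Since $V_U$ is finite-dimensional, the localization is finitely generated of rank $\dim V_{U,\psi}$. This is the number of infinite-dimensional constituents. Over a discrete valuation ring, the rank is the dimension of the cokernel of a prime element minus that of its kernel. This gives the formula.

The stabilizer in $M'$ of a $T'$-eigenvector is open and normalized by $T'$. So it contains both unipotent root subgroups, which generate $M'$.
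\end{proof}

Together with \eqref{eq:M}, \eqref{eq:MNC} and lemmas~\ref{lem:P3} and~\ref{lem:c}, this shows that $\cM^0_p$, $(J_P)_p$, $\cM_p$ and $\cN_p$ are finitely generated over $R_p$.

For types \ty{VIa} and \ty{VId}, the module $J_P$ has constituents $\pi,\pi,\pi'$ with a common $T$-character $\chi$. For \ty{VIa}, $\pi$ is special and $\pi'$ is one-dimensional. For \ty{VId} it is the other way round.

\begin{lem}\label{lem:VI}
For types \ty{VIa} and \ty{VId}, the kernel of $J_P\to(J_P)_{T,\chi}$ is isomorphic to $\pi$, and there is a non-split exact sequence $0\to\pi'\to(J_P)_{T,\chi}\to\pi\to0$.
\end{lem}

\begin{proof}
The kernel is the image of the nilpotent $M$-endomorphism $\tau=x_\varpi-\chi(\varpi)$. By lemma~\ref{lem:Klingen}, $(J_P)_U=(J_Q)_{S_C}$ has as a subquotient the Jacquet module of a twist of $1\times1$. On this subquotient $T$ does not act semisimply \cite[thm.~4.5.4]{B}, so $\tau\neq0$.

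Each $\tau^iJ_P/\tau^{i+1}J_P$ is a quotient of $J_P/\tau J_P$. So both $\pi$ and $\pi'$ occur in $J_P/\tau J_P$, and $\tau J_P\cong\pi$. If $\pi'$ were a quotient of $J_P$, then $\Pi$ would embed into the representation induced from $\pi'$. The constituents of the latter have types \ty{VIb}, \ty{VId} in the first case and \ty{VIa}, \ty{VIc} in the second \cite[(2.11)]{RS07}. So $\pi'$ is not a quotient.
\end{proof}

\begin{prop}\label{prop:Siegel}
\begin{enumerate}
\item If $\Pi$ is generic, then $J_P$ contains no $T'$-eigenvector.
\item For $\theta\in\Delta_+$ and every $\rho$ we have $e(\theta,\rho)\le1$, with one exception: for type \ty{VIa} and $\rho=\sigma$ we have $e(\theta,\rho)=2$.
\item If $\rho$ defines a split Bessel model, the constituents of $X=\nu^{-3/2}\otimes(J_P)_{T',\rho}$ form the multiset $\widetilde\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Otherwise $J_P$ has a one-dimensional submodule, by lemma~\ref{lem:GL2}. By second adjointness \cite[VI.9]{Re}, $\Pi$ is then a quotient of a representation induced from a character of the parabolic opposite to $P$. Such a representation has no Whittaker functional \cite{Ro}.

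(2) We have $e(\theta,\rho)=\dim V_{T',\rho}$ for $V=(J_P)_{T,\nu\theta}$. The number of infinite-dimensional constituents of $V$ is the dimension of the $\theta$-coinvariants of $\cA$. By lemma~\ref{lem:P3} this is at most $b(\theta)=1$. By lemma~\ref{lem:comb}(3), $V$ has no other constituents, except for types \ty{VIa} and \ty{VId}. For \ty{VId}, lemma~\ref{lem:VI} shows that $V$ has no $M'$-fixed vector. For \ty{VIa}, it shows that $V$ has a special quotient and that the $M'$-fixed vectors form a line, on which $T'$ acts by $\sigma$. Now apply lemma~\ref{lem:GL2}.

(3) Apply lemma~\ref{lem:GL2} to the generalized $T$-eigenspaces of $J_P$. It shows that the constituents of $X$ are $\Delta_0$ together with those of $\nu^{-3/2}\otimes(J_P)^{T',\rho}$. For generic $\Pi$ the eigenspace vanishes by (1), and $\Delta_0=\widetilde\Delta$. For type \ty{VId} it is the one-dimensional submodule $\pi$ of lemma~\ref{lem:VI}.

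In the remaining cases, the one-dimensional constituents make up a direct summand of $J_P$, by lemma~\ref{lem:comb}(3). The group $M'$ acts trivially on this summand. Since $y_\varpi^2\in ZM'$, the torus $T'$ acts semisimply on it, hence by $\rho$ (lemma~\ref{lem:comb}(2)). So the summand is the eigenspace.
\end{proof}

\section{Main results}

The following theorem determines the Bessel modules up to isomorphism. We treat the non-generic and the generic representations in turn, then the critical points. Both main theorems are deduced in section~\ref{s:end}.

\begin{thm}\label{thm:Bessel}
Suppose that $\rho$ defines a split Bessel model of $\Pi$. Then
\[
\nu^{-3/2}\otimes\tP\ \cong\ \bE[X\to X/\kappa]\ ,
\]
with $X$ and $\kappa$ as follows.
\begin{enumerate}
\item $X$ is the cyclic $T$-module with constituents $\widetilde\Delta$, except for type \ty{VIa} with $\rho=\sigma$, where $X=\nu^{1/2}\sigma\oplus\nu^{1/2}\sigma$.
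\item Suppose that $\Pi$ has type \ty{I}, \ty{IIa}, \ty{Va}, \ty{VIa}, \ty{X} or \ty{XIa} and that $\nu^{1/2}\rho'\in\Delta_0$ for some $\rho'\in\{\rho,\rho^*\}$. Then $\rho'$ is unique and $\kappa\cong\nu^{1/2}\rho'$.
\item In all other cases $\kappa=0$, so $\tP$ is perfect.
\end{enumerate}
\end{thm}

Exchanging the coordinates says nothing about the points $(\rho,\rho)$. These are handled by counting dimensions.

\begin{lem}\label{lem:diagonal}
Let $\rho\in\Delta_+$, and let $\Pi$ be non-generic or of type \ty{IIIa}. Then $d(\rho,\rho)=1$.
\end{lem}

\begin{proof}
Put $p=(\rho,\rho)$. Both $\cM_p^0$ and $(J_P)_p$ are cyclic, by corollary~\ref{cor:b} and proposition~\ref{prop:Siegel}(2). For non-generic $\Pi$, the first is annihilated by $\tau'$ (corollary~\ref{cor:b}). For type \ty{IIIa}, the second is annihilated by $\tau$, because the two constituents of $J_P$ have different $T$-characters.

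The principal series $\pi=\nu^{1/2}\rho\times\nu^{1/2}\rho$ of $\Gl(2)$ is irreducible. Its Jacquet module $\pi_{S_C}$ has dimension two, and $R_p$ acts on it through $\C[\varepsilon]/(\varepsilon^2)$, with $\tau$ and $\tau'$ non-zero multiples of $\varepsilon$ \cite[thm.~4.5.4]{B}. Frobenius reciprocity gives $d(\rho,\rho)=\dim\Hom_{\Gl(2)}(\oP,\pi)$.

If this is at least two, then $\oP$ surjects onto $\pi\oplus\pi$. So $\cM_p$ surjects onto a four-dimensional $\C[\varepsilon]/(\varepsilon^2)$-module. By \eqref{eq:M} that module is an extension of two cyclic modules, one of which is annihilated by $\varepsilon$. Its dimension is then at most three, a contradiction.
\end{proof}

\subsection{Non-generic representations}

\begin{prop}\label{prop:nongeneric}
Let $\Pi$ be non-generic and $\rho\in\Delta_+$. Then $d(\theta,\rho)=1$ for all $\theta$, and $d(\rho,\nu\rho)\le1$.
\end{prop}

\begin{proof}
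For $\theta\notin\Delta_+$ we have $b(\theta)=0$. So \eqref{eq:bound} and proposition~\ref{prop:Siegel}(2) give
\begin{equation}\label{eq:swap}
d(\rho,\theta)\le e(\rho,\theta)\le1\qquad(\theta\notin\Delta_+)\ .
\end{equation}
By \eqref{eq:kappa} it suffices to show $d(\theta,\rho)\le1$. There are three cases.
\begin{itemize}
\item If $\theta\in\Delta_+=\{\rho,\rho^*\}$, then $d(\theta,\rho)=d(\theta,\theta)=1$ by \eqref{eq:bound} and lemma~\ref{lem:diagonal}.
\item If $\theta\notin\Delta_+$ and $\theta\neq\nu^{\pm1}\rho$, then $d(\theta,\rho)=d(\rho,\theta)\le1$ by proposition~\ref{prop:Fourier} and \eqref{eq:swap}.
\item If $\theta\notin\Delta_+$ and $\theta=\nu^{\pm1}\rho$, then $e(\theta,\rho)=0$ by lemma~\ref{lem:comb}(2), and \eqref{eq:bound} applies.
\end{itemize}
The second claim is \eqref{eq:swap} if $\nu\rho\notin\Delta_+$. Otherwise it is the first claim for the Bessel character $\nu\rho$.
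\end{proof}

\subsection{Generic representations}

\begin{prop}\label{prop:generic}
Let $\Pi$ be generic.
\begin{enumerate}
\item If $\theta\notin\Delta_+$, then $d(\theta,\rho)=1$.
\item If $\rho\notin\Delta_+$ and $\theta\neq\nu\rho$, then $d(\theta,\rho)=1$.
\item $d(\rho,\nu\rho)=1$ for every $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:kappa} we always have $d\geq1$.

(1) Here $e(\theta,\rho)=0$ by lemma~\ref{lem:comb}(1), and \eqref{eq:bound} applies.

(2) Proposition~\ref{prop:Fourier} and \eqref{eq:MNC} give
\[
d(\theta,\rho)=\dim\cN(\rho,\theta)\le d(\rho,\theta)+\dim\cC(\rho,\theta)\ .
\]
The first term is $1$ by (1). The second can be non-zero only if $\rho=\nu\theta$ and $c(\theta)\neq0$. As $\Delta_K$ is empty, lemma~\ref{lem:c} would then give $\rho\in\Delta_+$.

(3) By (1) we may assume $\rho\in\Delta_+$. Then $\rho\neq\rho^*$ by lemma~\ref{lem:comb}(1). By the same lemma, one of the characters $\nu\rho$ and $(\nu\rho)^*=\nu^{-1}\rho^*$ lies outside $\Delta_+$. Call it $\rho'$. In either case $\rho\ne\nu\rho'$, so $d(\rho,\nu\rho)=d(\rho,\rho')=1$ by (2).
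\end{proof}

\subsection{Critical points}

\begin{prop}\label{prop:critical}
Suppose that $\rho$ defines a split Bessel model of $\Pi$. Then $c(\rho)\le1$ and
\[
\cI(\rho)=L(s,\nu^{1/2}\rho)^{c(\rho)}\cdot\cI_0\ .
\]
If $\Pi$ is generic, then $\nu^{1/2}\rho$ occurs in $\kappa$ with multiplicity $c(\rho)$.
\end{prop}

\begin{proof}
Put $p=(\nu\rho,\rho)$. The point $(\rho,\nu\rho)$ is not critical. So propositions~\ref{prop:Fourier}, \ref{prop:nongeneric} and \ref{prop:generic}(3) give
\[
\dim\cN(p)=d(\rho,\nu\rho)\le1\ .
\]
Hence $\cN_p$ is cyclic and $c(\rho)\le1$. Any two of $\tau,\tau',\delta_\varpi$ generate the maximal ideal of $R_p$. Since $\delta_\varpi$ annihilates $\cC$, the space $\cC_p/\tau'\cC_p$ has dimension $c(\rho)$.

\emph{Poles.} The integral $\zeta(s,v,\Phi)$ factors over $\cN$ and maps it onto $\cI(\rho)$. The image of $\iota(\cM)$ is $\cI_0$. The substitutions used for \eqref{eq:MNC} show that this map is $TT'$-linear, if $x_\lambda$ acts on rational functions by $|\lambda|^{3/2-s}$ and $y_\lambda$ by $\rho(\lambda)$. Thus localizing the two ideals at $s=s_0$ means localizing at the point $(\nu^{1/2-s_0},\rho)$.

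If this point is not critical, the two localizations agree by proposition~\ref{prop:Fourier}(1). It is critical, hence equal to $p$, exactly when $s_0$ is a pole of $L(s,\nu^{1/2}\rho)$. In that case $\cN_p/\tau'\cN_p$ is a cyclic module over the discrete valuation ring $R_p/(\tau')$, and $\zeta$ is a non-zero map from it to the field of fractions. Such a map is injective. Therefore $\cI(\rho)_p/(\cI_0)_p\cong\cC_p/\tau'\cC_p$ has length $c(\rho)$. This proves the formula.

\emph{Invariants.} Let $\Pi$ be generic. The localization of $\Pi_{N,\psi}$ at $\rho$ is cyclic and contains a free module, by corollary~\ref{cor:b} and lemma~\ref{lem:P3}. So it is free, and $\cM_p^0\cong R_p$.

The kernel of $\cM_p\to\cN_p$ is annihilated by $\delta_\varpi$. Hence it meets $\cM_p^0$ trivially and embeds into $(J_P)_p$. There a power of $\tau$ acts by zero, so a power of $\tau'$ annihilates the kernel. But $\tau'$ is injective on $(J_P)_p$ by proposition~\ref{prop:Siegel}(1). So the kernel is zero.

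The cyclic module $\cN_p$ now contains a copy of $R_p$, so it is free of rank one. The snake lemma for $\tau'$ on $0\to\cM_p\to R_p\to\cC_p\to0$ gives an exact sequence
\[
0\to\ker(\tau'\,|\,\cC_p)\to\cM_p/\tau'\cM_p\to R_p/(\tau')\ .
\]
The middle term is the localization of $\tP$ at $\nu^2\rho$, and the left term is its torsion submodule. By lemma~\ref{lem:degone}, this torsion is the generalized eigenspace of $\kappa$ for the normalized character $\nu^{1/2}\rho$. Since $\cC_p$ is finite-dimensional, its dimension is $\dim\cC_p/\tau'\cC_p=c(\rho)$.
\end{proof}

\subsection{Exceptional cases}

\begin{prop}\label{prop:exceptional}
For generic $\Pi$ we have $c(\rho)=1$ if and only if $\nu\rho\in\Delta_+$ and $\Pi$ has type \ty{I}, \ty{IIa}, \ty{Va}, \ty{VIa}, \ty{X} or \ty{XIa}.
\end{prop}

\begin{proof}
By lemma~\ref{lem:c}, only types \ty{IIIa}, \ty{IVa} and \ty{VIa} with $\nu\rho\in\Delta_+$ remain. Proposition~\ref{prop:critical} and \eqref{eq:kappa} give $d(\nu\rho,\rho)=1+c(\rho)$.

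For type \ty{VIa} we have $\rho=\sigma$, and $d(\nu\rho,\rho)\ge e(\nu\rho,\rho)=2$ by proposition~\ref{prop:Siegel}(2). So $c(\rho)=1$.

For type \ty{IVa} we have $\{\rho,\rho^*\}=\{\nu\sigma,\nu^{-1}\sigma\}$, and for type \ty{IIIa} we have $\{\rho,\rho^*\}=\{\sigma,\chi\sigma\}$. In both cases $\rho\neq\rho^*$. If $\rho^*\notin\Delta_+$, then $d(\nu\rho,\rho)=d(\nu\rho,\rho^*)=1$ by proposition~\ref{prop:generic}(2). Otherwise the type is \ty{IIIa}, where $\Delta_+=\{\nu\rho,\nu\rho^*\}$. Then $\rho^*=\nu\rho$, and $d(\nu\rho,\rho^*)=1$ by lemma~\ref{lem:diagonal}. So $c(\rho)=0$.
\end{proof}

\subsection{Proof of the theorems}\label{s:end}

\begin{proof}[Proof of theorem~\ref{thm:Bessel}]
The isomorphism is lemma~\ref{lem:degone}, and the constituents of $X$ are given by proposition~\ref{prop:Siegel}(3). For non-generic $\Pi$, proposition~\ref{prop:nongeneric} and \eqref{eq:kappa} give $\kappa=0$. Then $X=Y$ is cyclic.

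Let $\Pi$ be generic. The $\chi$-coinvariants of $X$ have dimension $e(\nu^{1/2}\chi,\rho)$, so (1) follows from proposition~\ref{prop:Siegel}(2). By \eqref{eq:s1} and lemma~\ref{lem:comb}(1) we may assume $\rho\notin\Delta_+$. Proposition~\ref{prop:generic}(2) and \eqref{eq:kappa} then show that $\nu^{1/2}\rho$ is the only character that can occur in $\kappa$.

On the other hand, proposition~\ref{prop:critical} applies to both $\rho'\in\{\rho,\rho^*\}$ and shows that $\nu^{1/2}\rho'$ has multiplicity $c(\rho')\le1$. So $c(\rho')=1$ for at most one $\rho'$ in this set, and
\begin{equation}\label{eq:kappa2}
\kappa\ \cong\bigoplus_{\rho'\in\{\rho,\rho^*\},\ c(\rho')=1}\nu^{1/2}\rho'\ .
\end{equation}
Proposition~\ref{prop:exceptional} now gives (2) and (3).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:L}]
Tate factors of distinct characters have no common pole. So lemma~\ref{lem:reduction}, formula \eqref{eq:I0} and proposition~\ref{prop:critical} give
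\[
L^{\PS}_{\reg}(s,\Pi,1,\Lambda)=L(s,X/\kappa)\prod_{\rho'\in\{\rho,\rho^*\}}L(s,\nu^{1/2}\rho')^{c(\rho')}\ ,
\]
where the product has a single factor if $\rho=\rho^*$.

For generic $\Pi$, the product restores the factor of $\kappa$, by \eqref{eq:kappa2}. The result is $\prod_{\chi\in\widetilde\Delta}L(s,\chi)$, and $\Delta_K$ is empty.

For non-generic $\Pi$ we have $\kappa=0$ and $\{\rho,\rho^*\}=\Delta_+\supseteq\Delta_K$. We claim that $\rho'\in\Delta_+$ satisfies $c(\rho')=1$ exactly if $\rho'\in\Delta_K$. By lemma~\ref{lem:c}, this could only fail when $\nu\rho'\in\Delta_+$. By lemma~\ref{lem:comb}(2) that requires type \ty{IIIb}, where $\Delta_K=\Delta_+$. This proves the claim and the theorem.
\end{proof}

\begin{rmk}
If $\rho$ does not define a split Bessel model, then $\tP=(J_P)_{T',\rho}$ by \eqref{eq:BZ}. By lemma~\ref{lem:GL2} and table~\ref{tab:Delta}, $\nu^{-3/2}\otimes\tP$ is then a direct sum of distinct characters. These are the elements of $\Delta_0$ and, for types \ty{IVd}, \ty{Vd}, \ty{VIb}, those elements of $\Delta$ whose constituent has $T'$-character $\rho$.
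\end{rmk}

\begin{rmk}\label{rmk:misprints}
Table~\ref{tab:L} agrees with \cite[table~5]{RW}, except that the factor $L(s,\nu^{1/2}\sigma)$ is missing there for types \ty{VIc} and \ty{VId}. It does appear, as a subregular factor, in \cite[table~1]{RW2} and \cite[table~1]{W}. Theorem~\ref{thm:Bessel} agrees with \cite[thm.~6.6]{RW}. In \cite[table~6]{RW}, the two characters in the row for type \ty{Va} and $\rho=\sigma$ should be interchanged.
\end{rmk}

\appendix
\section{Appendix}

\subsection{Combinatorics}

We use the classification of Sally and Tadi\'c \cite{ST}, with the labels of \cite[table~A.1]{RS07}. The constituents of $J_P$ and $J_Q$ are listed in \cite[tables~A.3, A.4]{RS07}. These tables are printed for characteristic zero. They rest on \cite{ST} and the geometric lemma, and as in \cite{RW} we use them for every characteristic $\neq2$.

On a constituent $\pi\otimes\sigma'$ of the normalized Siegel-Jacquet module, $T$ acts by $\omega_\pi\sigma'$. If $\pi=\eta\circ\det$, then $T'$ acts by $\eta\sigma'$. This gives table~\ref{tab:Delta}. For all other types and for cuspidal $\Pi$ we have $J_P=0$. The generic types in the table are \ty{I}, \ty{X} and those with the letter \ty{a}. The parameters satisfy
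\begin{align*}
&\ty{I}:\ \chi_1,\ \chi_2,\ \chi_1\chi_2,\ \chi_1/\chi_2\neq\nu^{\pm1}, &&\ty{II}:\ \chi^2\neq\nu^{\pm1},\ \chi\neq\nu^{\pm3/2},\\
&\ty{III}:\ \chi\neq1,\nu^{\pm2}, &&\ty{V}:\ \xi^2=1\neq\xi,\\
&\ty{X}:\ \pi\text{ cuspidal},\ \omega_\pi\neq\nu^{\pm1}, &&\ty{XI}:\ \pi\text{ cuspidal},\ \omega_\pi=1.
\end{align*}

\begin{lem}\label{lem:comb}
\begin{enumerate}
\item If $\Pi$ is generic, then $\rho$ and $\rho^*$ never both lie in $\Delta_+$. Every element of $\nu^{1/2}\Delta$ lies in $\Delta_+$.
\item If $\Pi$ is non-generic and $\rho\in\Delta_+$, then $\Delta_+$ is the set $\{\rho,\rho^*\}$, without repetitions. The torus $T'$ acts by $\rho$ on every one-dimensional constituent of $J_P$. If $\nu^{\pm1}\rho$ lies in $\nu^{1/2}\Delta$, then it lies in $\Delta_+$ and $\Pi$ has type \ty{IIIb}.
\item Except for types \ty{VIa} and \ty{VId}, a one-dimensional and an infinite-dimensional constituent of $J_P$ have different $T$-characters.
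\end{enumerate}
\end{lem}

\begin{proof}
All assertions are read off from table~\ref{tab:Delta} and the conditions above. For the first, one checks that no product of two elements of $\Delta_0$, equal or not, is $\nu^{-1}\omega$.
\end{proof}

\begin{lem}\label{lem:Klingen}
For types \ty{I}, \ty{IIa}, \ty{Va}, \ty{X}, \ty{XIa}, every constituent of $J_Q$ is an irreducible principal series of $\Gl(2)$. For types \ty{VIa} and \ty{VId}, one constituent is a twist of $1\times1$. The set $\Delta_K$ is empty except in the following cases:
\begin{center}
\begin{tabular}{lccccc}
\toprule
Type&\ty{IIIb}&\ty{IVc}&\ty{IVd}&\ty{VIc}&\ty{VId}\\
$\Delta_K$&$\{\sigma,\chi\sigma\}$&$\{\nu\sigma\}$&$\{\nu^{-1}\sigma\}$&$\{\sigma\}$&$\{\sigma\}$\\
\bottomrule
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
The first two assertions are contained in \cite[table~A.4]{RS07}; for types \ty{X} and \ty{XIa} one has $J_Q=0$. By Frobenius reciprocity, $\rho\in\Delta_K$ means that $\Pi$ embeds into some $\chi'\rtimes\sigma'\mathbf1_{\GSp(2)}$ with $\chi'\sigma'=\rho$. These representations are described in \cite[\S2.2]{RS07}. For $\chi\ne1,\nu^{\pm2}$, the representation $\chi\rtimes\sigma\mathbf1\cong\chi^{-1}\rtimes\chi\sigma\mathbf1$ is irreducible of type \ty{IIIb}. The representation $1\rtimes\sigma\mathbf1$ is the direct sum of \ty{VIc} and \ty{VId}. The socles of $\nu^2\rtimes\nu^{-1}\sigma\mathbf1$ and $\nu^{-2}\rtimes\nu\sigma\mathbf1$ are \ty{IVc} and \ty{IVd}.
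\end{proof}

\subsection{Tables}

\begin{table}[ht]
\centering\small
\caption{Constituents of $J_P$. The last two columns refer to the one-dimensional ones.}\label{tab:Delta}
\medskip
\begin{tabular}{lllll}
\toprule
Type&$\omega$&$\Delta_0$&$\Delta\setminus\Delta_0$&$T'$-character\\
\midrule
\ty{I}&$\chi_1\chi_2\sigma^2$&$\sigma,\ \chi_1\sigma,\ \chi_2\sigma,\ \chi_1\chi_2\sigma$&&\\
\ty{IIa}&$\chi^2\sigma^2$&$\sigma,\ \chi^2\sigma,\ \nu^{1/2}\chi\sigma$&&\\
\ty{IIb}&$\chi^2\sigma^2$&$\nu^{-1/2}\chi\sigma$&$\sigma,\ \chi^2\sigma$&$\chi\sigma$\\
\ty{IIIa}&$\chi\sigma^2$&$\nu^{1/2}\sigma,\ \nu^{1/2}\chi\sigma$&&\\
\ty{IIIb}&$\chi\sigma^2$&$\nu^{-1/2}\sigma,\ \nu^{-1/2}\chi\sigma$&&\\
\ty{IVa}&$\sigma^2$&$\nu^{3/2}\sigma$&&\\
\ty{IVb}&$\sigma^2$&$\nu^{-1/2}\sigma$&$\nu^{3/2}\sigma$&$\sigma$\\
\ty{IVc}&$\sigma^2$&$\nu^{1/2}\sigma,\ \nu^{-3/2}\sigma$&&\\
\ty{IVd}&$\sigma^2$&&$\nu^{-3/2}\sigma$&$\sigma$\\
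\ty{Va}&$\sigma^2$&$\nu^{1/2}\sigma,\ \nu^{1/2}\xi\sigma$&&\\
\ty{Vb}&$\sigma^2$&$\nu^{-1/2}\sigma$&$\nu^{1/2}\xi\sigma$&$\sigma$\\
\ty{Vc}&$\sigma^2$&$\nu^{-1/2}\xi\sigma$&$\nu^{1/2}\sigma$&$\xi\sigma$\\
\ty{Vd}&$\sigma^2$&&$\nu^{-1/2}\sigma,\ \nu^{-1/2}\xi\sigma$&$\xi\sigma,\ \sigma$\\
\ty{VIa}&$\sigma^2$&$\nu^{1/2}\sigma,\ \nu^{1/2}\sigma$&$\nu^{1/2}\sigma$&$\sigma$\\
\ty{VIb}&$\sigma^2$&&$\nu^{1/2}\sigma$&$\sigma$\\
\ty{VIc}&$\sigma^2$&$\nu^{-1/2}\sigma$&&\\
\ty{VId}&$\sigma^2$&$\nu^{-1/2}\sigma$&$\nu^{-1/2}\sigma,\ \nu^{-1/2}\sigma$&$\sigma$\\
\ty{X}&$\omega_\pi\sigma^2$&$\sigma,\ \omega_\pi\sigma$&&\\
\ty{XIa}&$\sigma^2$&$\nu^{1/2}\sigma$&&\\
\ty{XIb}&$\sigma^2$&$\nu^{-1/2}\sigma$&&\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\centering\small
\caption{Regular factors for $\mu=1$. The factors in square brackets come from $\Delta_K$. Representations that are not listed have no split Bessel model.}\label{tab:L}
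\medskip
\begin{tabular}{lll}
\toprule
Type&$\rho$&$L^{\PS}_{\reg}(s,\Pi,1,\Lambda)$\\
\midrule
\ty{I}&all&$L(s,\sigma)L(s,\chi_1\sigma)L(s,\chi_2\sigma)L(s,\chi_1\chi_2\sigma)$\\
\ty{IIa}&all&$L(s,\sigma)L(s,\chi^2\sigma)L(s,\nu^{1/2}\chi\sigma)$\\
\ty{IIb}&$\chi\sigma$&$L(s,\sigma)L(s,\chi^2\sigma)L(s,\nu^{-1/2}\chi\sigma)$\\
\ty{IIIa}&all&$L(s,\nu^{1/2}\sigma)L(s,\nu^{1/2}\chi\sigma)$\\
\ty{IIIb}&$\sigma,\chi\sigma$&$L(s,\nu^{-1/2}\sigma)L(s,\nu^{-1/2}\chi\sigma)\,[L(s,\nu^{1/2}\sigma)L(s,\nu^{1/2}\chi\sigma)]$\\
\ty{IVa}&all&$L(s,\nu^{3/2}\sigma)$\\
\ty{IVb}&$\sigma$&$L(s,\nu^{3/2}\sigma)L(s,\nu^{-1/2}\sigma)$\\
\ty{IVc}&$\nu^{\pm1}\sigma$&$L(s,\nu^{1/2}\sigma)L(s,\nu^{-3/2}\sigma)\,[L(s,\nu^{3/2}\sigma)]$\\
\ty{Va}&all&$L(s,\nu^{1/2}\sigma)L(s,\nu^{1/2}\xi\sigma)$\\
\ty{Vb}&$\sigma$&$L(s,\nu^{-1/2}\sigma)L(s,\nu^{1/2}\xi\sigma)$\\
\ty{Vc}&$\xi\sigma$&$L(s,\nu^{1/2}\sigma)L(s,\nu^{-1/2}\xi\sigma)$\\
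\ty{VIa}&all&$L(s,\nu^{1/2}\sigma)^2$\\
\ty{VIc}&$\sigma$&$L(s,\nu^{-1/2}\sigma)\,[L(s,\nu^{1/2}\sigma)]$\\
\ty{VId}&$\sigma$&$L(s,\nu^{-1/2}\sigma)^2\,[L(s,\nu^{1/2}\sigma)]$\\
\ty{X}&all&$L(s,\sigma)L(s,\omega_\pi\sigma)$\\
\ty{XIa}&all&$L(s,\nu^{1/2}\sigma)$\\
\ty{XIb}&$\sigma$&$L(s,\nu^{-1/2}\sigma)$\\
\ty{VII}, \ty{VIIIa}, \ty{IXa}&all&$1$\\
generic cuspidal&all&$1$\\
\bottomrule
\end{tabular}
\end{table}

\clearpage
\end{document}
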